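\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}

\title{Fixed points of matrix group actions on $\CAT$ spaces:\\
a proof without Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ye says that the extended elementary group $E_n'(R)$ of a finitely
generated ring fixes a point whenever it acts isometrically on a complete $\CAT$
space of dimension less than $n-1$. We give a short proof from Brouwer's fixed
point theorem and the existence of circumcentres. It needs no Coxeter groups and
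does not depend on the parity of $n$, so it also applies to the elementary group
$E_n(R)$ itself. Over an arbitrary ring, each finitely generated subgroup has a
fixed point, but the whole group need not.
\end{abstract}

\section{Introduction}

The affine building of $\SL_n(\Q_p)$ is a complete $\CAT$ space of dimension
$n-1$ in which $\SL_n(\Z[1/p])$ fixes no point. Ye \cite[Theorem 1.1]{ye20}
showed that an extended elementary group $E_n'(R)$ (see Section \ref{matrix})
has no such action in a smaller dimension, even if parabolic isometries are
allowed. We give a simpler proof, which covers the elementary group $E_n(R)$ as
well.

\begin{theorem}\label{main}
Let $R$ be a finitely generated associative ring with identity, and let $G$ be
$E_n(R)$ or $E_n'(R)$. If $G$ acts by isometries on a complete $\CAT$ space $X$
of dimension $d<n-1$, then $G$ fixes a point of $X$.
\end{theorem}

Finite generation is omitted from the statement in \cite{ye20}, but it is a
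standing assumption of Section 5 there, where the theorem is proved. Without it
the statement is false, for instance for $R=\Q$ and $R=\Q_p$. Indeed, when
$n\geq3$ it fails for every countable ring that is not finitely generated
(Example \ref{tree}). The following remains true.

\begin{corollary}\label{cor}
Let $X$ be a complete $\CAT$ space of dimension $d<n-1$.
\begin{enumerate}
\item[(1)] Let $R$ be any associative ring with identity. If $E_n(R)$ or
$E_n'(R)$ acts isometrically on $X$, then each of its finitely generated
subgroups has a fixed point.
\item[(2)] Every continuous isometric action of $\SL_n(\Q_p)$ on $X$ has a fixed
point.
\end{enumerate}
\end{corollary}

Results of this kind begin with Serre's theorem \cite{serre} on actions of
$\SL_3(\Z)$ on trees. Farb \cite{farb} used Helly's theorem to treat semisimple
actions of Chevalley groups in higher dimensions, and Ye \cite{ye14} extended
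this to noncommutative rings. Without semisimplicity, Bridson \cite{bridson}
obtains fixed points for $\SL_n(\Z)$ when $d<n-1$ and $n$ is odd, and when
$d<n-2$ and $n$ is even. Theorem \ref{main} gives $d<n-1$ in both cases. Two
recent results are related but use much more machinery. Bader, Bader, Bader and
Sauer \cite{bbbs} use Banach space cohomology to find finite orbits of
$\SL_n(\Z)$ in contractible simplicial complexes of dimension $n-2$. Hou, Izeki,
Ji, Karlsson and Wu \cite{hijkw} use ultralimits to reduce the fixed point
problem for finitely generated amenable groups to Euclidean spaces.

As in \cite{ye20}, there are two steps. The first shows that each elementary
matrix has bounded orbits, and this is where parabolic isometries must be
excluded. In \cite{ye20} it is done by mapping an affine Coxeter group into
$E_n'(R)$ and using the classification of finite Coxeter groups. Since
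reflections have determinant $-1$, that argument needs a sign twist for odd $n$
and the larger group $E_n'(R)$ for even $n$. We replace it by a direct estimate
(Proposition \ref{cyclic}). One column of elementary matrices gives an
equivariant map $\mathbb{R}^{n-1}\to X$. For dimension reasons, the images of
the facets of an arbitrarily large simplex have a common point, and a commutator
turns this coincidence into a bound on the orbit. This estimate is the new part
of the proof.

The second step applies Helly's theorem to $n$ cyclically arranged subgroups,
following Farb \cite{farb} and Ye \cite{ye14,ye20}. We carry it out by
multiplying finitely many bounded sets, so no projections onto fixed point sets
are needed. Both steps rest on one classical lemma about maps of a simplex, which
we prove in Section \ref{simplices} together with Helly's theorem.

\section{Notation and standard facts}

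\subsection{$\CAT$ spaces}

Throughout, $(X,d_X)$ is a complete $\CAT$ space with a base point $o$. Dimension
means covering dimension: $\dim X\leq d$ if every finite open cover has an open
refinement in which each point lies in at most $d+1$ members. Any two points of
$X$ are joined by a unique geodesic, which depends continuously on its endpoints
\cite[II.1.4]{bh}. In particular, fixed point sets of isometries are convex.

For a group $G$ acting isometrically on $X$, put $|g|=d_X(o,go)$. With
$[g,h]=ghg^{-1}h^{-1}$, we have
\[
|g^{-1}|=|g|,\qquad |gh|\leq|g|+|h|,\qquad |[g,h]|\leq2|g|+2|h|.
\]
Call a subset of $G$ \emph{bounded} if $|\cdot|$ is bounded on it. A product of
finitely many bounded subsets is bounded. A bounded subgroup fixes a point,
namely the circumcentre of an orbit \cite[II.2.8]{bh}.

\subsection{Elementary groups}\label{matrix}

Rings are associative with identity, and subrings contain the identity. For
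$i\neq j$ and $r\in R$, let $e_{ij}(r)$ be obtained from the $n\times n$ identity
matrix by putting $r$ in position $(i,j)$. These matrices generate $E_n(R)$. For
distinct $i,j,k$ they satisfy
\begin{equation}\label{rel}
e_{ij}(r)e_{ij}(s)=e_{ij}(r+s),\qquad [e_{ij}(r),e_{jk}(s)]=e_{ik}(rs).
\end{equation}
Renumbering the indices is an automorphism of $E_n(R)$.

The group $E_n'(R)$ equals $E_n(R)$ for odd $n$. For even $n$ it is generated by
$E_n(R)$ and the matrices $\mathrm{diag}(\pm1,\dots,\pm1)$. These normalize
$E_n(R)$, so $E_n(R)$ always has finite index in $E_n'(R)$.

\section{Maps of a simplex and Helly's theorem}\label{simplices}

The next lemma is a folklore form of the Knaster--Kuratowski--Mazurkiewicz lemma.
The lemma and the deduction of Helly's theorem from it can be found in Ivanov
\cite{ivanov}.

\begin{lemma}\label{simplex}
Let $\Delta$ be an $(n-1)$-simplex with facets $F_1,\dots,F_n$, and let
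$f:\Delta\to X$ be continuous. If $\dim X<n-1$, then
$f(F_1)\cap\dots\cap f(F_n)\neq\emptyset$.
\end{lemma}

\begin{proof}
Otherwise the open sets $X\setminus f(F_i)$ cover $X$. Take an open refinement in
which each point lies in at most $n-1$ members. Assign each member to one index
$i$ for which it misses $f(F_i)$, and let $V_i$ be the union of the members
assigned to $i$. Let $(\varphi_i)$ be a partition of unity on $\Delta$
subordinate to $(f^{-1}(V_i))$. Then $\varphi_i$ vanishes on $F_i$, and at every
point of $\Delta$ some $\varphi_i$ vanishes.

Use barycentric coordinates $t_i$, with indices modulo $n$ and $F_i=\{t_i=0\}$.
Brouwer's theorem, applied to
$(\varphi_n,\varphi_1,\dots,\varphi_{n-1}):\Delta\to\Delta$, gives a point $t$
with $t_{i+1}=\varphi_i(t)$ for all $i$. Thus some coordinate of $t$ is zero, and
$t_i=0$ implies $t_{i+1}=0$. This contradicts $\sum t_i=1$.
\end{proof}

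\begin{corollary}[Helly's theorem]\label{helly}
Let $\dim X<n-1$ and let $C_1,\dots,C_n\subseteq X$ be convex. If any $n-1$ of
these sets have a common point, then all of them do.
\end{corollary}

\begin{proof}
Choose $x_k\in\bigcap_{i\neq k}C_i$, and let $z_k$ be the vertex of $\Delta$
opposite $F_k$. Put $f(z_1)=x_1$. Once $f$ is defined on the face spanned by
$z_1,\dots,z_{k-1}$, extend it by mapping each segment $[t,z_k]$, with $t$ in
that face, at constant speed onto the geodesic $[f(t),x_k]$. This defines a
continuous map $f:\Delta\to X$. On $F_i$ the construction uses only the points
$x_k$ with $k\neq i$, so $f(F_i)\subseteq C_i$ by convexity. Now apply Lemma
\ref{simplex}.
\end{proof}

\section{Actions of elementary groups on $\CAT$ spaces}

We use the fact that taking commutators with a fixed element preserves
boundedness. The same observation appears, for $\mathrm{Aut}(F_n)$, in
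\cite[Lemma 6.1]{ye20}.

\begin{proposition}\label{cyclic}
Let $R$ be any ring, let $n\geq3$, and let $E_n(R)$ act isometrically on $X$,
where $\dim X<n-1$. Then every cyclic subgroup $\langle e_{ij}(r)\rangle$ is
bounded.
\end{proposition}

\begin{proof}
By renumbering, it suffices to treat $e_{1n}(r)$. Put $m=n-1$ and
$a_i=e_{in}(r)$ for $1\leq i\leq m$. These matrices commute. For $v\in\Z^m$ write
$a^v=a_1^{v_1}\cdots a_m^{v_m}$.

For distinct $i,j\leq m$, conjugating $a^v$ by $e_{ji}(1)$ adds $v_i$ to $v_j$.
Hence $[e_{ji}(1),a^v]=a_j^{v_i}$, and so $|a_j^{v_i}|\leq2|a^v|+2L$, where
$L=\max_{k\neq l}|e_{kl}(1)|$. If $i\neq1$, use this inequality with $j=1$. If
$i=1$, use it twice, passing from $a^v$ to $a_2^{v_1}$ and then to $a_1^{v_1}$.
We obtain
\begin{equation}\label{coordinate}
|a_1^{v_i}|\leq4|a^v|+6L\qquad(v\in\Z^m,\ 1\leq i\leq m).
\end{equation}

There is a continuous map $f:\mathbb{R}^m\to X$ with $f(t+v)=a^vf(t)$ for all
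$v\in\Z^m$. To build it, start with $f(0)=o$ and add one coordinate at a time:
for $t\in\mathbb{R}^{k-1}$ and $l\in\Z$, map $\{t\}\times[l,l+1]$ at constant
speed onto the geodesic $[a_k^lf(t),a_k^{l+1}f(t)]$. The map is equivariant
because the $a_i$ commute and carry geodesics to geodesics.

Let $C$ be the maximum of $d_X(o,f(t))$ on $[0,1]^m$, and let $\lfloor t\rfloor$
denote the coordinatewise integer part. Each $f(t)$ lies within $C$ of
$a^{\lfloor t\rfloor}o$. Therefore
\begin{equation}\label{fibre}
f(p)=f(q)\quad\Longrightarrow\quad
|a^{\lfloor p\rfloor-\lfloor q\rfloor}|\leq2C.
\end{equation}

Given an integer $N\geq1$, apply Lemma \ref{simplex} to the restriction of $f$ to
\[
\{t\in\mathbb{R}^m: t_1,\dots,t_m\geq0,\ t_1+\dots+t_m\leq N\}.
\]
We get a point $p$ with $p_1+\dots+p_m=N$ such that, for each $i$, some point $q$
with $q_i=0$ satisfies $f(q)=f(p)$. The $i$-th coordinate of
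$\lfloor p\rfloor-\lfloor q\rfloor$ is then $\lfloor p_i\rfloor$, so
\eqref{coordinate} and \eqref{fibre} give
$|a_1^{\lfloor p_i\rfloor}|\leq8C+6L$. Since
$0\leq N-\sum_i\lfloor p_i\rfloor<m$, it follows that
\[
|a_1^{\pm N}|\leq m\,(8C+6L+|a_1|).
\]
The right side does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d=0$ then $X$ is a point, so we may assume $n\geq3$. It suffices to treat
$E_n(R)$: a point fixed by $E_n(R)$ has a finite $E_n'(R)$-orbit, whose
circumcentre is fixed by $E_n'(R)$.

Let $S$ be a finite generating set of $R$ with $1\in S$. With indices modulo $n$,
put
\[
H_i=\langle e_{i,i+1}(s):s\in S\rangle,\qquad i=1,\dots,n.
\]
These subgroups generate $E_n(R)$. Indeed, repeated use of
$[e_{ij}(s),e_{j,j+1}(1)]=e_{i,j+1}(s)$, for $i\notin\{j,j+1\}$, shows that the
group $H$ they generate contains $e_{ij}(s)$ for all $i\neq j$ and $s\in S$. By
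\eqref{rel}, the elements $r$ with $e_{ij}(r)\in H$ for all $i\neq j$ form a
subring, which is therefore $R$.

Let $M_k$ be the additive subgroup of $R$ generated by the finitely many products
of $k$ elements of $S$. Let $U$ be the set of upper unitriangular matrices $u$
with $u_{ij}\in M_{j-i}$ for all $i<j$. Since $M_kM_l\subseteq M_{k+l}$, this set
is closed under multiplication, and so it contains
$\langle H_1,\dots,H_{n-1}\rangle$. Each $u\in U$ equals
$\prod_{i<j}e_{ij}(u_{ij})$, with the rows taken from bottom to top. Moreover,
each $e_{ij}(M_{j-i})$ is a product of finitely many cyclic groups
$\langle e_{ij}(r)\rangle$. By Proposition \ref{cyclic}, $U$ is bounded. Hence
$H_1,\dots,H_{n-1}$ have a common fixed point.

By cyclic renumbering, any $n-1$ of the $H_i$ have a common fixed point.
Corollary \ref{helly}, applied to their fixed point sets, gives a point fixed by
all the $H_i$, and thus by $E_n(R)$.
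\end{proof}

\section{General rings}

\begin{proof}[Proof of Corollary \ref{cor}]
A finitely generated subgroup of $E_n(R)$ or $E_n'(R)$ lies in the corresponding
group over a finitely generated subring, so (1) follows from Theorem \ref{main}.
For (2), the theorem gives a point fixed by $E_n(\Z[1/p])$. This subgroup is
dense in $E_n(\Q_p)=\SL_n(\Q_p)$, and the stabilizer of the point is closed.
\end{proof}

Serre's construction \cite[I.6.1]{serre} shows that one cannot ask for a global
fixed point in (1), or omit continuity in (2).

\begin{example}\label{tree}
Let $n\geq3$, and suppose that $R$ is the union of an increasing sequence of
proper subrings $R_k$. Then $G=E_n(R)$, or $G=E_n'(R)$, is the union of the
corresponding groups $G_k$ over $R_k$, and each $G_k$ is a proper subgroup. Form
the graph with vertex set $\bigsqcup_kG/G_k$ in which $gG_k$ is joined to
$gG_{k+1}$. It is connected, because $gG_k=G_k$ for large $k$. It has no cycles,
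because a vertex with least $k$ on a cycle would have two neighbours in
$G/G_{k+1}$. With edges of length one, this tree is a complete $\CAT$ space of
dimension $1<n-1$. The action of $G$ preserves each $G/G_k$ and fixes no vertex,
so it fixes no point.

Every countable ring that is not finitely generated is such a union. So is
$\Q_p$: choose distinct elements $b_1,b_2,\dots$ of a transcendence basis $B$
over $\Q$, and let $R_k$ consist of the elements algebraic over
$\Q(B\setminus\{b_k,b_{k+1},\dots\})$.
\end{example}

\end{document}
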